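\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\noindent\textbf{Proof\ }}{\hfill$\Box$\smallskip}
\newcommand{\cl}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\fl}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\Z}{\mathbf{Z}}
\title{Combinatorial proofs of sum-of-tails identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Andrews, Jim\'enez-Urroz and Ono list ten sum-of-tails identities in
\cite[Theorem~3]{AJO}. Chapman \cite{C} proved six of them combinatorially.
He left aside the four whose error terms involve the series $\si$ and $\si^*$
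defined below, and he asked for a bijection to explain one of these.
Chen and Ji \cite{CJ} later treated the two involving $\si$, which are due to
Ramanujan, by adding and subtracting weighted forms of Euler's theorem.

We give combinatorial proofs of all four (Theorem~\ref{four}), so completing
the ten, and of the two-parameter identity \cite[Theorem~1]{AJO}
(Theorem~\ref{family}). We construct the bijection that Chapman asked for, and
extend it to any number of repeated parts (Theorem~\ref{bij}). We also give
combinatorial proofs of the indefinite theta expansions of $\si$ and $\si^*$
(Theorem~\ref{adh}), so that these error terms too are accounted for by
explicit exceptional objects.

We also obtain a family of identities which appears to be new
(Theorem~\ref{new}). It interpolates between two of the ten, and it contains
analogues of Ramanujan's identity for both Rogers--Ramanujan products.
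Other extensions of the results of \cite{AJO}, found by analytic methods,
are in \cite{AF,DKS,G,Pat}.

\section{Notation}

We follow \cite{C}. A partition $\la$ has size $N_\la$ and has $n_\la$ parts
$\la_1\ge\la_2\ge\cdots$. We put $\la_k=0$ for $k>n_\la$. The \emph{rank} of
$\la$ is $r_\la=\la_1-n_\la$. Rows and columns are those of the Ferrers diagram.
We write $\cp$ for the set of partitions and $\cd$ for the set of partitions
into distinct parts. Both contain the empty partition.

Let $(x)_n=(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$ for $0\le n\le\infty$, and let
$$\si(q)=\sum_{n=0}^\infty\frac{q^{n(n+1)/2}}{(-q)_n},\qquad
\si^*(q)=2\sum_{n=1}^\infty\frac{(-1)^nq^{n^2}}{(q;q^2)_n}.$$
A partition $\la\in\cd$ with $n$ parts is the staircase $(n,n-1,\ldots,1)$
together with $r_\la$ further columns of height at most~$n$. Hence
\begin{equation}\label{rank}
\si(q)=\sum_{\la\in\cd}(-1)^{r_\la}q^{N_\la}.
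\end{equation}
All our series are formal.

\section{The identities}

We consider identities of the form
\begin{equation}\label{main}
\sum_{N=0}^\infty(P_\infty-P_N)
=P_\infty\left(c_0+\sum_{d=1}^\infty c_d\right)+G,
\end{equation}
where $P_N\to P_\infty$. Suppose that $P_N$ is the total weight of those
objects in some class for which a nonnegative integer statistic $h$ is at
most~$N$. Then the left side of (\ref{main}) counts each object $h$ times
(compare \cite[Lemma~1]{C}). In the first two theorems $P_N=b_1b_2\cdots b_N$.

\begin{thm}\label{four}
The identity (\ref{main}) holds in each of these cases.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
Case&$b_j$&$c_0$&$c_d$&$G$\\
\hline
(vii)&$1+q^j$&$-1/2$&$q^d/(1-q^d)$&$\si(q)/2$\\
(viii)&$1/(1-q^{2j+1})$&$-1/2$&$q^{2d}/(1-q^{2d})$&$(1-q)\si(q)/2$\\
(ix)&$1-q^{2j-1}$&$0$&$q^{2d}/(1-q^{2d})$&$\si^*(q)/2$\\
(x)&$1/(1+q^j)$&$0$&$q^d/(1-q^d)$&$\si^*(q)$\\
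\hline
\end{tabular}
\end{center}
\end{thm}
The numbering continues that of \cite[Theorem~1]{C}. Up to order and
normalization these are parts 4--7 of \cite[Theorem~3]{AJO}. Cases (vii) and
(viii) are the ones treated in~\cite{CJ}.

\begin{thm}\label{family}
Let $t$, $u$ and $v$ be indeterminates and put $p=uv$. Then (\ref{main}) holds,
as an identity of power series in $t$ and $u$ over $\Z[v,1/(1+v)]$, with
$$b_j=\frac{1+up^{j-1}}{1+tup^{j-1}},\qquad c_0=-\frac{v}{1+v},\qquad
G=\sum_{n=1}^\infty\prod_{d=0}^{n-1}\frac{t+vp^d}{1+vp^d}$$
and
$$c_d=\frac{up^{d-1}}{1+up^{d-1}}-\frac{vp^d}{1+vp^d}+\frac{p^d-t^d}{1-p^d}.$$
\end{thm}
This is \cite[Theorem~1]{AJO} in other variables. It is obtained there by
differentiating Ramanujan's ${}_1\psi_1$ summation, which has combinatorial
proofs of its own \cite{CL,Y}. Our argument does not use that summation.

In the next theorem $P_N$ is not given as a product. Fix an integer $a\ge0$ and
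an indeterminate~$z$. Consider triples $(n,\alpha,\beta)$, where $n\ge0$ and
$\alpha$, $\beta$ are partitions with at most $n$ parts. Give such a triple the
weight $z^{\beta_1}q^{n^2+an+N_\alpha+N_\beta}$, and call
$2n+a+\alpha_1+\beta_1$ its \emph{span}.

\begin{thm}\label{new}
Let $P_N$ be the total weight of the triples of span at most $N$, so that
$$P_\infty=\sum_{n=0}^\infty\frac{q^{n^2+an}}{(q)_n(zq)_n}.$$
Then (\ref{main}) holds in $\Z((q))[[z]]$ with $c_0=0$,
$$c_d=\frac{q^d}{1-q^d}+\frac{zq^d}{1-zq^d}\quad\mbox{and}\quad
G=\sum_{j=1}^\infty(-1)^{j-1}q^{j(1-a)}(q)_{j-1}\prod_{i=0}^{j-1}(q^i-z).$$
\end{thm}
When $a=0$ a triple is a partition $\la$ cut along its Durfee square. The span
is $\la_1+n_\la$, and $z$ counts the rows below the square. Every series then
lies in $\Z[z][[q]]$, so $z$ may be given any value. Taking $z=1$ gives
Chapman's case~(i), where $b_j=1/(1-q^j)$. Taking $z=-1$ and changing the sign
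of $q$ gives case~(ix), with $\si^*$ in Cohen's form
$-2\sum_{j\ge1}q^j(q^2;q^2)_{j-1}$ \cite{Co}. Taking $z=0$ gives the following.

\begin{cor}\label{rr}
For $a\in\{0,1\}$ let $R_N$ be the generating function for partitions whose
parts exceed $a$, are at most $N$, and differ by at least~$2$. Then
\begin{align*}
\sum_{N=0}^\infty(R_\infty-R_N)
&=R_\infty\left(-1+\sum_{d=1}^\infty\frac{q^d}{1-q^d}\right)\\
&\qquad+1-a+\sum_{j=1}^\infty(-1)^{j-1}q^{j(j+1)/2-aj}(q)_{j-1}.
\end{align*}
\end{cor}
By the Rogers--Ramanujan identities,
$R_\infty=1/\bigl((q^{1+a};q^5)_\infty(q^{4-a};q^5)_\infty\bigr)$.
Dixit, Kumar and Srivastava \cite{DKS} ask for an analogue of case (vii) for
these partitions, with a signed count by rank as its error term. The corollary
is an analogue of case (vii), but its error term is a different series. That
series parallels Ramanujan's second formula
$\si(q)=1+\sum_{j\ge1}(-1)^{j-1}q^j(q)_{j-1}$.

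All three proofs use the following way of removing a marked column. It is
essentially the argument for case (i) in~\cite{C}.

\begin{lem}\label{col}
For $k\ge1$ and $0\le n\le\infty$,
$$\sum_{\pi\in\cp,\ n_\pi\le n}\pi_kz^{\pi_1}q^{N_\pi}
=\frac1{(zq)_n}\sum_{d=k}^n\frac{zq^d}{1-zq^d}.$$
\end{lem}
\begin{pf}
The left side counts partitions $\pi$ with a marked column of some height
$d\ge k$, with a factor $z$ for each column. If the marked column is the $m$th
from the left among those of height $d$, delete the first $m$ of these. This
is a bijection onto the triples $(\tilde\pi,d,m)$ with $n_{\tilde\pi}\le n$,
$k\le d\le n$ and $m\ge1$. The deleted columns have weight $(zq^d)^m$.
\end{pf}

\noindent\textbf{Proof of Theorem~\ref{family}\ }
Call $S\subseteq\Z$ a \emph{configuration} if it contains all sufficiently
negative integers and only finitely many positive ones. Its weight $w_S$ has a
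factor $up^{i-1}$ for each positive $i\in S$, and a factor $vp^d$ for each
$d\ge0$ with $-d\notin S$. Its \emph{charge} $e_S$ is the number of factors of
the first kind minus the number of the second. The total weight of all
configurations is
$$Z=\prod_{d=0}^\infty(1+up^d)(1+vp^d),$$
which is invertible. Let $x_1>x_2>\cdots$ be the elements of $S$, and put
$$X_S=(1-t)\sum_{k=1}^\infty t^{k-1}x_k.$$
We evaluate $\sum_Sw_SX_S$ in two ways.

The first uses the correspondence behind the Sylvester--Wright proof of the
triple product identity~\cite{W}. For large $M$ exactly $M+e_S$ elements of $S$
exceed $-M$. So
$$x_k=e_S+1-k+\pi_k$$
for a partition $\pi$, and $S\mapsto(e_S,\pi)$ is a bijection onto
$\Z\times\cp$. Raising one element of a configuration by 1, into a vacant
place, multiplies the weight by $p$. (The step from 0 to 1 contributes $uv$.)
Hence $w_S$ is $p^{N_\pi}$ times a monomial depending only on $e_S$.
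By Lemma~\ref{col} with $z=1$ and $n=\infty$,
$$\sum_Sw_S\pi_k=Z\sum_{d=k}^\infty\frac{p^d}{1-p^d}.$$
Marking one factor of $w_S$ gives
$$\sum_Sw_Se_S=Z\sum_{d=0}^\infty
\left(\frac{up^d}{1+up^d}-\frac{vp^d}{1+vp^d}\right).$$
Also
\begin{align*}
(1-t)\sum_{k=1}^\infty t^{k-1}\left(1-k+\sum_{d=k}^\infty\frac{p^d}{1-p^d}\right)
&=\sum_{d=1}^\infty\left(-t^d+\frac{(1-t^d)p^d}{1-p^d}\right)\\
&=\sum_{d=1}^\infty\frac{p^d-t^d}{1-p^d}.
\end{align*}
Therefore
\begin{equation}\label{first}
\sum_Sw_SX_S=Z\left(c_0+\sum_{d=1}^\infty c_d\right).
\end{equation}

For the second evaluation let $h_N$ be the number of elements of $S$ greater
than~$N$. (Such half-line counts are studied, for the same weights, in
\cite{ABJ}.) Now $x_k$ is the number of $N\ge0$ with $k\le h_N$, minus the
number of $N<0$ with $k>h_N$. Hence
$$X_S=\sum_{N\ge0}(1-t^{h_N})-\sum_{N<0}t^{h_N}.$$
The weight $w_St^{h_N}$ is obtained by giving an extra factor $t$ to each
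element above $N$. So for $N\ge0$ and $n\ge1$,
$$\sum_Sw_St^{h_N}=\frac{ZP_N}{P_\infty},\qquad
\sum_Sw_St^{h_{-n}}=\frac Z{P_\infty}\prod_{d=0}^{n-1}\frac{t+vp^d}{1+vp^d}.$$
Consequently
$$\sum_Sw_SX_S=\frac Z{P_\infty}\left(\sum_{N=0}^\infty(P_\infty-P_N)-G\right),$$
and comparison with (\ref{first}) finishes the proof.
\hfill$\Box$\smallskip

For Theorem~\ref{four} we need two iterations of Dyson's map \cite{D}.
Part (b) below is Andrews's proof of a theorem of Fine \cite{A2,Pak}, and it is
used in \cite{CJ}. Part (a) runs the same iteration with the other parity.

\begin{lem}\label{dyson}
(a) There is a bijection $\la\mapsto(s,\pi)$ from $\cd$ to
$\{0,1,2,\ldots\}\times\cp$ with
$$N_\la=s(s+1)/2+2N_\pi\quad\mbox{and}\quad\pi_1=\cl{r_\la/2}.$$
(b) There is a bijection $\la\mapsto\omega$ from $\cd$ to the partitions into
odd parts with $N_\omega=N_\la$ and $\fl{\omega_1/2}=\fl{r_\la/2}$.
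\end{lem}
\begin{pf}
Let $e\ge1$. For $\mu\in\cd$ with $r_\mu\le e$, form $\psi_e(\mu)$ by deleting
the first column of $\mu$ and adding a row of length $n_\mu+e$. The new row is
longer than $\mu_1-1$, so $\psi_e(\mu)\in\cd$. Its size is $N_\mu+e$. Its rank
is $e$ if 1 is a part of $\mu$, and $e-1$ otherwise.

Conversely let $\la\in\cd$ be nonempty, of rank $e$ or $e-1$. Delete its first
row and add a first column of height $\la_1-e$, which is $n_\la$ or $n_\la-1$.
The result $\mu\in\cd$ has $n_\mu=\la_1-e$ and $\mu_1\le\la_2+1\le\la_1$, so
$r_\mu\le e$. These operations are mutually inverse. Thus $\psi_e$ is a
bijection from the members of $\cd$ of rank at most $e$ to the nonempty members
of rank $e$ or $e-1$.

For (a), as long as the current partition has rank $r>0$, record $k=\cl{r/2}$
and apply $\psi_{2k}^{-1}$. The new rank is at most $2k$, so the recorded
numbers weakly decrease and form a partition~$\pi$. The process ends at a
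member of $\cd$ of rank 0, that is, at a staircase $(s,s-1,\ldots,1)$ with
$s\ge0$. To invert, start from any staircase and apply the maps $\psi_{2\pi_i}$
for $i=n_\pi,\ldots,2,1$. Each is applicable, because the rank before it is at
most $2\pi_{i+1}\le2\pi_i$.

For (b), as long as the current partition is nonempty, of rank $r$, record
$e=2\fl{r/2}+1$ and apply $\psi_e^{-1}$. Again the recorded numbers weakly
decrease, and the process is inverted in the same way.
\end{pf}

\noindent\textbf{Proof of Theorem~\ref{four}\ }

\noindent Case (vii)
In Theorem~\ref{family} take $t=0$, $u=q$ and $v=1$. Then $p=q$, $b_j=1+q^j$,
$c_0=-1/2$, $c_d=q^d/(1-q^d)$ and
$$G=\sum_{n=1}^\infty\frac{q^{n(n-1)/2}}{2(-q)_{n-1}}=\frac{\si(q)}2.$$

\medskip
\noindent Case (viii)
Here $P_N/(1-q)$ counts partitions $\omega$ into odd parts with
$\fl{\omega_1/2}\le N$. By Lemma~\ref{dyson}(b), $P_\infty/(1-q)=(-q)_\infty$ and
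$$\frac1{1-q}\sum_{N=0}^\infty(P_\infty-P_N)
=\sum_{\la\in\cd}\fl{r_\la/2}q^{N_\la}.$$
By Lemma~\ref{dyson}(a) and Lemma~\ref{col},
\begin{align*}
\sum_{\la\in\cd}\cl{r_\la/2}q^{N_\la}
&=\sum_{s=0}^\infty\frac{q^{s(s+1)/2}}{(q^2;q^2)_\infty}
\sum_{d=1}^\infty\frac{q^{2d}}{1-q^{2d}}\\
&=(-q)_\infty\sum_{d=1}^\infty\frac{q^{2d}}{1-q^{2d}},
\end{align*}
where the last step is Lemma~\ref{dyson}(a) again. The sums with $\cl{r_\la/2}$
and $\fl{r_\la/2}$ differ by the generating function for members of $\cd$ of
odd rank. By (\ref{rank}) this is $((-q)_\infty-\si(q))/2$, and the identity
follows.

\medskip
\noindent Case (ix)
In Theorem~\ref{family} take $t=0$ and $u=v=-q$. Then $p=q^2$ and
$b_j=1-q^{2j-1}$. The terms of $c_0+\sum c_d$ containing $u$ cancel those
containing $v$, which leaves $\sum q^{2d}/(1-q^{2d})$. Finally
$$G=\sum_{n=1}^\infty\prod_{d=0}^{n-1}\frac{-q^{2d+1}}{1-q^{2d+1}}
=\frac{\si^*(q)}2.$$

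\medskip
\noindent Case (x)
The left side of (\ref{main}) is now
$T=\sum_{\la\in\cp}(-1)^{n_\la}\la_1q^{N_\la}$. Marking one part gives
\begin{equation}\label{parts}
\sum_{\la\in\cp}(-1)^{n_\la}n_\la q^{N_\la}
=-P_\infty\sum_{d=1}^\infty\frac{q^d}{1+q^d}.
\end{equation}
We find an involution preserving $\la_1+n_\la$ by cutting $\la$ into diagonal
hooks, as in Alladi's weighted partition theorems~\cite{Al}.

Let the diagonal hooks of a nonempty $\la$ have sizes $h_1>\cdots>h_k$ and leg
lengths $l_1>\cdots>l_k\ge0$. Put $h_{k+1}=l_{k+1}=-1$, and let
$$g_i=l_i-l_{i+1},\qquad m_i=h_i-h_{i+1}-1\qquad(1\le i\le k).$$
The conditions for hooks to form a partition are exactly $1\le g_i\le m_i$ for
all~$i$. Moreover
$$N_\la=\sum_{i=1}^kh_i,\qquad\la_1+n_\la=h_1+1,\qquad n_\la=\sum_{i=1}^kg_i.$$
In each range $\{1,\ldots,m_i\}$ pair 1 with 2, 3 with 4, and so on. Keep the
$h_i$ fixed, and replace the first $g_i$ that has a partner by that partner.
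This involution preserves $N_\la$ and $\la_1+n_\la$ and negates $(-1)^{n_\la}$.
It is undefined only when every $m_i$ is odd and every $g_i=m_i$. So there is
one exceptional $\la$ for each partition $(h_1,\ldots,h_k)$ into distinct odd
parts, and its sign is $(-1)^k$. Hence $P_\infty=(q;q^2)_\infty$, and
$$\sum_{\la\in\cp}(-1)^{n_\la}(\la_1+n_\la)q^{N_\la}
=\sum(-1)^k(h_1+1)q^{h_1+\cdots+h_k},$$
summed over nonempty partitions into distinct odd parts. This last sum is twice
the left side of (\ref{main}) in case~(ix). With (\ref{parts}) we get
\begin{align*}
T&=P_\infty\sum_{d=1}^\infty
\left(\frac{2q^{2d}}{1-q^{2d}}+\frac{q^d}{1+q^d}\right)+\si^*(q)\\
&=P_\infty\sum_{d=1}^\infty\frac{q^d}{1-q^d}+\si^*(q),
\end{align*}
as required.
\hfill$\Box$\smallskip

\noindent\textbf{Proof of Theorem~\ref{new}\ }
Put $A_n=q^{n^2+an}/((q)_n(zq)_n)$. The left side of (\ref{main}) counts each
triple as many times as its span. Applying Lemma~\ref{col} to $\alpha$ and to
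$\beta$ shows that it equals
$$\sum_{n=0}^\infty A_n\left(2n+a+\sum_{d=1}^nc_d\right).$$
So we must prove that
\begin{equation}\label{goal}
\sum_{n=0}^\infty A_n\left(2n+a-\sum_{d>n}c_d\right)=G.
\end{equation}

Consider all $(n,K,K')$, where $n$ is any integer and $K$, $K'$ are finite sets
of integers greater than~$n$. Put $m=|K|+|K'|$ and $w=(-1)^mz^{|K'|}q^E$, where
\begin{align*}
E&=n^2+an+\sum_{x\in K}x+\sum_{x\in K'}x\\
&=n(n+m+a)+\sum_{x\in K}(x-n)+\sum_{x\in K'}(x-n).
\end{align*}
We have $E\ge n^2+n|K|+|K|^2/2+(a+|K'|)n$, and the quadratic part of this bound
is positive definite in $(n,|K|)$. So for fixed $|K'|$ only finitely many
objects have $E$ below a given bound, and the sums below converge.

Replace $n$ by $n'=-n-m-a$, and translate both $K$ and $K'$ by $n'-n$. This is
an involution. It preserves $w$, because $n(n+m+a)=-nn'$, and it negates
$2n+m+a=n-n'$. Hence
\begin{equation}\label{zero}
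\sum(2n+m+a)w=0.
\end{equation}

We now compute the contribution of each $n$ to (\ref{zero}). Write
$Y=(q)_\infty(zq)_\infty$. For $n\ge0$ the sum of $w$ is $YA_n$. Marking an
element of $K$ or $K'$ shows that the sum of $mw$ is $-YA_n\sum_{d>n}c_d$.
So the $n\ge0$ contribute $Y$ times the left side of (\ref{goal}).

For $n=-j<0$, pair each object having $0\notin K$ with the object obtained by
putting 0 into $K$. This negates $w$ and raises $m$ by 1, so the pair
contributes $-w$. The contribution of $n=-j$ is therefore
$$-q^{j^2-aj}\,Y\prod_{i=1}^{j-1}(1-q^{-i})\prod_{i=0}^{j-1}(1-zq^{-i}).$$
This is $-Y$ times the $j$th term of $G$. As $Y$ is invertible, (\ref{goal})
follows.
\hfill$\Box$\smallskip

\noindent\textbf{Proof of Corollary~\ref{rr}\ }
When $z=0$ only triples with $\beta$ empty count. Adding $\alpha$ to
$(2n-1+a,\ldots,3+a,1+a)$, part by part, matches these with the partitions
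$\la$ counted by $R_\infty$. The span is $\la_1+1$, except that it is $a$ when
$\la$ is empty. So the left side of the corollary is the left side of
(\ref{main}) minus $R_\infty-1+a$.
\hfill$\Box$

\section{Partitions with repeated parts}

Chapman \cite[Section~4]{C} shows that case (vii) amounts to this statement:
the sum of $\cl{r_\la/2}$ over the $\la\in\cd$ of size $N$ is the number of
partitions of $N$ in which exactly one part is repeated. He asks for a
bijection. Write $\pi(\la)$ for the partition $\pi$ of Lemma~\ref{dyson}(a).
It has $\cl{r_\la/2}$ columns, so the case $k=1$ of the next theorem answers
his question.

\begin{thm}\label{bij}
For all $N,k\ge0$ there is an explicit bijection between
\begin{itemize}
\item pairs $(\la,C)$, where $\la\in\cd$ has size $N$ and $C$ is a set of $k$
columns of $\pi(\la)$ of different heights, and
\item partitions of $N$ in which exactly $k$ different parts are repeated.
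\end{itemize}
\end{thm}
\begin{pf}
Let $\la$ correspond to $(s,\pi)$. If $C$ contains the $m$th column of height
$d$, counting from the left, put $m_d=m$. If $C$ has no column of height $d$,
put $m_d=0$. Delete $m_d$ columns of height $d$ from $\pi$ for every $d$,
leaving $\tilde\pi$. Let $\mu\in\cd$ correspond to $(s,\tilde\pi)$, and form
$\nu$ by adjoining $2m_d$ parts equal to $d$ to $\mu$, for every~$d$. Then
$N_\nu=N_\la$. The multiplicity of $d$ in $\nu$ is $2m_d$ or $2m_d+1$, so the
repeated parts of $\nu$ are the heights of the columns in~$C$.

Conversely any partition $\nu$ determines the $m_d$, by halving its
multiplicities and rounding down. It also determines $\mu$, whose parts are
those of odd multiplicity. From $\mu$ we recover $(s,\tilde\pi)$, and restoring
the columns gives $\pi$, $C$ and~$\la$.
\end{pf}

Here is the bijection for $N=8$ and $k=1$, the example listed in~\cite{C}.
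The images are given in the order of the columns of $\pi(\la)$.
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
$\la$&$s$&$\pi(\la)$&images\\
\hline
8&0&4&$61^2$,\ $41^4$,\ $21^6$,\ $1^8$\\
71&0&31&$42^2$,\ $51^3$,\ $31^5$\\
62&0&211&$3^22$,\ $421^2$\\
53&0&22&$32^21$,\ $2^4$\\
521&3&1&$321^3$\\
431&0&1111&$4^2$\\
\hline
\end{tabular}
\end{center}

\section{The error terms}

In the six cases of \cite{C} the series $G$ is zero or is an explicit sum over
exceptional partitions. The corresponding formulas for $\si$ and $\si^*$ were
found by Andrews, Dyson and Hickerson \cite{ADH}, using Bailey pairs.

\begin{thm}\label{adh}
We have
\begin{align}
\si(q)&=\sum_{n=0}^\infty\sum_{j=-n}^n
(-1)^{n+j}q^{n(3n+1)/2-j^2}(1-q^{2n+1}),\label{s1}\\
\si^*(q)&=2\sum_{n=1}^\infty\sum_{i=0}^{2n-1}
(-1)^nq^{n(3n-1)-i(i+1)/2}(1+q^{2n}).\label{s2}
\end{align}
\end{thm}
We prove these by a chain of bijections and sign-reversing involutions, ending
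with Franklin's involution. The terms on the right are the partitions which
that involution leaves unpaired. We use three standard devices.

The first is \emph{cancellation}. Consider pairs $(\ka,\nu)$ of partitions with
parts in a set $I$, where $\ka\in\cd$ carries the sign $(-1)^{n_\ka}$. Take the
smallest part occurring in either. If it is in $\ka$ move it to $\nu$, and
otherwise move one copy to $\ka$. This involution lets us insert or remove a
factor $\prod_{i\in I}(1-q^i)/(1-q^i)$.

The second is Zeilberger's Algorithm Z \cite{AB}. Let $\gauss{r+s}r$ be the
generating function for partitions inside an $r\times s$ rectangle. The
algorithm is a bijective proof that
$1/((q)_r(q)_s)=\gauss{r+s}r/(q)_{r+s}$. After cancellation this reads
\begin{equation}\label{algz}
\frac1{(q)_r}=\gauss{r+s}r\frac1{(q^{s+1})_r}.
\end{equation}

The third is Franklin's involution on $\cd$ (see \cite[case (iv)]{C}). It
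preserves $N_\la$ and $\la_1+n_\la$ and changes the parity of $n_\la$. The
exceptional partitions are $(2m,\ldots,m+1)$ and $(2m+1,\ldots,m+1)$ for
$m\ge0$. So if
$$\Phi_j(q)=\sum_{\la\in\cd}(-1)^{n_\la}q^{N_\la+j(\la_1+n_\la)}\qquad(j\ge0)$$
then, putting $n=m+j$,
\begin{align}
\Phi_j(q)&=(-1)^jq^{-j(3j+1)/2}\sum_{n\ge j}(-1)^nq^{n(3n+1)/2}(1-q^{2n+1})
\label{f1}\\
&=1+(-1)^jq^{-j(3j+1)/2}\sum_{n>j}(-1)^nq^{n(3n-1)/2}(1+q^n).\label{f2}
\end{align}

We need two lemmas. The identities in the first are classical, and go back to
Gauss.

\begin{lem}\label{colour}
For $n\ge0$,
$$\frac1{(q^2;q^2)_n}=\sum_{a+b=2n}\frac{(-1)^a}{(q)_a(q)_b}
\quad\mbox{and}\quad
\frac1{(q)_n}=\sum_{a+b=n}\frac{q^a}{(q^2;q^2)_a(q^2;q^2)_b}.$$
\end{lem}
\begin{pf}
The series $1/(q)_n$ counts multisets of $n$ nonnegative integers by their sum.
Separating odd from even elements gives the second identity.

The first sum counts multisets of $2n$ nonnegative integers coloured red and
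blue, with a sign $-1$ for each red element. If a value occurs $M$ times, its
number of red copies lies in $\{0,\ldots,M\}$. In this range pair 0 with 1,
2 with 3, and so on. Find the smallest value whose number of red copies has a
partner, and change to that partner. This involution reverses the sign. It is
undefined only when all elements are red and all multiplicities are even.
These multisets have sign $+1$ and are counted by $1/(q^2;q^2)_n$.
\end{pf}

\begin{lem}\label{key}
For $e,f\ge0$ let
$$L_{e,f}(q)=\sum_{m=0}^\infty\frac{(-1)^mq^{m(m+1)/2+fm}}{(q)_m(q^{m+e+1})_f}.$$
Then for $j\ge0$,
$$L_{j,j}(q)=\Phi_j(q)\quad\mbox{and}\quad q^{2j+1}L_{j,j+1}(q)=1-\Phi_j(q).$$
\end{lem}
\begin{pf}
Both $L_{0,0}$ and $\Phi_0$ count $\cd$ with the sign $(-1)^{n_\la}$. So suppose
that $f\ge1$ and $e\ge f-1$. We move rectangles between diagrams, as in
Andrews's proof of Heine's transformation~\cite{A1}.

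The series $L_{e,f}$ counts pairs $(\ka,\nu)$ with sign $(-1)^m$. Here
$\ka\in\cd$ has $m$ parts, all greater than $f$, and the parts of $\nu$ lie in
$[m+e+1,m+e+f]$. If $\nu$ has $r$ parts, subtract $m$ from each of them and add
$r$ to each part of $\ka$. Now $\nu$ has $r$ parts in $[e+1,e+f]$, and $\ka$ is
any member of $\cd$ with parts greater than $f+r$. Thus
$$L_{e,f}=\sum_{r=0}^\infty q^{(e+1)r}\gauss{r+f-1}r(q^{f+r+1})_\infty.$$
(For $e=f$ this is the series in the truncated pentagonal number theorem of
Andrews and Merca \cite{AM}.) Insert $(q^f)_{r+1}/(q^f)_{r+1}$ and apply
(\ref{algz}) with $s=f-1$. We get
$$L_{e,f}=(q^f)_\infty\sum_{r=0}^\infty\frac{q^{(e+1)r}}{(q)_r(1-q^{f+r})}.$$
The sum counts a partition with $r$ parts, all greater than $e$, together with
some number $n$ of copies of $f+r$. Subtract $r$ from each copy and add $n$ to
each part of the partition. Then cancel the parts greater than $n+e$. This gives
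\begin{equation}\label{short}
L_{e,f}=(q^f)_\infty\sum_{n=0}^\infty\frac{q^{fn}}{(q^{n+e+1})_\infty}
=\sum_{n=0}^\infty q^{fn}(q^f)_{n+e-f+1}.
\end{equation}

Take $e=j$ and $f=j+1$. The $\la\in\cd$ with $\la_1=n+1$ contribute
$-q^{2j+1}q^{(j+1)n}(q^{j+1})_n$ to $\Phi_j$. So (\ref{short}) gives the second
identity.

Now take $e=f=j\ge1$. Then (\ref{short}) counts pairs $(n,\ka)$, where
$\ka\in\cd$ has its parts in $[j,n+j]$, with weight
$(-1)^{n_\ka}q^{jn+N_\ka}$. If $j$ is a part of $\ka$, pair $(n,\ka)$ with the
object obtained by deleting that part and increasing $n$ by~1. The two weights
cancel. What remains is $(0,\emptyset)$ and the pairs in which $j$ is not a
part and $\ka_1=n+j$. Subtracting $j$ from each part turns these into the
$\la\in\cd$, with $\la_1=n$ and with the weights they have in $\Phi_j$.
\end{pf}

\noindent\textbf{Proof of Theorem~\ref{adh}\ }
Splitting off one copy of each part of odd multiplicity shows that
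$1/(-q)_n=(q)_n/(q^2;q^2)_n$. By the first part of Lemma~\ref{colour},
$$\si(q)=\sum_{n=0}^\infty\sum_{j=-n}^n
\frac{(-1)^{n-j}q^{n(n+1)/2}(q)_n}{(q)_{n-j}(q)_{n+j}}.$$
The terms for $j$ and $-j$ are equal. For $j\ge0$ put $n=m+j$ and cancel
$(q)_n$ against $(q)_{n+j}$. The sum over $m$ is then $q^{j(j+1)/2}L_{j,j}(q)$.
By Lemma~\ref{key},
$$\si(q)=\Phi_0(q)+2\sum_{j=1}^\infty q^{j(j+1)/2}\Phi_j(q),$$
and substituting (\ref{f1}) gives (\ref{s1}).

For $\si^*$, inserting the even parts gives
$$\frac{\si^*(q)}2=\sum_{n=0}^\infty
\frac{(-1)^{n+1}q^{(n+1)^2}(q^2;q^2)_n}{(q)_{2n+1}}.$$
Apply the second part of Lemma~\ref{colour} to $1/(q)_{2n+1}$. Write
$\{a,b\}=\{m,m+2j+1\}$, so that $n=m+j$ and the two orders together contribute
$q^m(1+q^{2j+1})$. Cancel $(q^2;q^2)_n$ against $(q^2;q^2)_{m+2j+1}$. As
$$(n+1)^2+m=m(m+1)+2(j+1)m+(j+1)^2,$$
we obtain
\begin{align*}
\frac{\si^*(q)}2&=\sum_{j=0}^\infty(-1)^{j+1}q^{(j+1)^2}(1+q^{2j+1})L_{j,j+1}(q^2)\\
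&=\sum_{j=0}^\infty(-1)^j(q^{j^2}+q^{j^2-2j-1})(\Phi_j(q^2)-1)\\
&=\sum_{j=0}^\infty(q^{-j(2j+1)}+q^{-(j+1)(2j+1)})
\sum_{n>j}(-1)^nq^{n(3n-1)}(1+q^{2n}),
\end{align*}
by Lemma~\ref{key} and (\ref{f2}). The two powers of $q$ in front are
$q^{-i(i+1)/2}$ for $i=2j$ and $i=2j+1$, so this is (\ref{s2}).
\hfill$\Box$\smallskip

Every step of this proof is explicit, but we have not been able to compress the
steps into a single rule on $\cd$ as simple as Franklin's. Likewise our proofs
of Theorems \ref{family} and \ref{new} work with sets enlarged by an infinite
product, which is divided out at the end. We do not know direct maps, like that
of Theorem~\ref{bij}, for these two identities.

\end{document}
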